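\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kb}{{\overline{k}}}
\newcommand{\St}{\mathbf{S}}
\newcommand{\Spl}{\mathcal{S}pl}
\newcommand{\spl}{\mathrm{Spl}}
\newcommand{\Sshx}{\mathcal{SSH}^{\xi}_{X/k}}
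\newcommand{\sshx}{\mathrm{SSH}^{\xi}_{X/k}}
\newcommand{\CHn}{\mathrm{CH}_{\mathrm{num}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}

\title[Matrix Coefficients and Semi-Homogeneous Sheaves]{Matrix Coefficients and Moduli of Semi-Homogeneous Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lane's theorem that a torsor under an abelian variety, over any field, is twisted derived equivalent to each of its moduli spaces of simple semi-homogeneous sheaves. The proof rests on the classical Fourier transform and a dimension count. It uses neither the structure theory of semi-homogeneous bundles nor the Bondal--Orlov criterion. The same method proves Lane's converse theorem without its extra hypotheses.
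\end{abstract}
\maketitle

\section*{Introduction}

Let $A$ be an abelian variety of dimension $g$ and let $X$ be an $A$-torsor. The group $G=A\times\hat A$ acts on sheaves on $X$ by translating and twisting, and a simple sheaf is \emph{semi-homogeneous} when its stabilizer has dimension $g$. Let $M$ be the moduli space of such sheaves with a given numerical Chern character. The usual way to compare the derived categories of $M$ and $X$ starts from three facts about sheaves $E,F$ parameterized by $M$:
\begin{enumerate}
\item $\dim\Ext^1(E,E)=g$;
\item $\Ext^i(E,F)=0$ for all $i$ unless $E\simeq F$;
\item $E$ and $F$ lie in the same $G$-orbit.
\end{enumerate}
These are drawn from Mukai's structure theory \cite{Mu78} and then fed into a criterion for full faithfulness. We proceed in the opposite order. We show directly that a single orbit is twisted derived equivalent to $X$, and (1)--(3) come out as consequences. This gives a new proof of the main theorem of Lane's paper \cite{Lan24}.

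\begin{thmx}[Theorem \ref{t:moduli}]\label{t:A}
Let $X$ be a torsor under an abelian variety over a field $k$. Every nonempty moduli space $M=\sshx$ of simple semi-homogeneous sheaves on $X$ is a torsor under an abelian variety. If $\mu\in\Br(M)$ is its universal obstruction, then the universal twisted sheaf $\EE$ induces an equivalence
$$\Phi_\EE:\Db(M,\mu^{-1})\to\Db(X).$$
\end{thmx}

For fine moduli spaces in characteristic $0$, this goes back to Mukai \cite{Mu98} and Gulbrandsen \cite{G08}. Lane's proof of the general case reduces to vector bundles and invokes \cite[3.16, 5.8, 7.7, 7.11]{Mu78} and Orlov's orthogonality lemma \cite[Lemma 4.8]{Or02}. It then applies a Bondal--Orlov criterion for gerbes, adapted from \cite{HP24}, whose hypotheses are checked by deformation theory. Later work allows a Brauer class on $X$ too \cite{LLT25, Li25, Lan26}, a case we do not consider. There, \cite{Li25} extends Mukai's structure theory to gerbes in characteristic $0$, while \cite{Lan26} works over $\mathbb{C}$ and uses Brion's classification of homogeneous projective bundles and C\u{a}ld\u{a}raru's criterion. None of these results is used below.

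The idea is to study the complex $V(E,F)$ on $G$ whose fiber at $u$ is $R\Hom(uE,F)$. It has two elementary properties. First, it is a Fourier transform of $E^\vee\boxtimes F$, so it is simple when $E$ and $F$ are. Second, its support has dimension at most $g$ when $E$ and $F$ are fixed by the same $g$-dimensional subgroup. Up to shift, $V(E,F)$ is the pullback of $\Psi(F)$ along the orbit map of $E$, where $\Psi$ is the adjoint of $\Phi_\EE$. The orbit map has $g$-dimensional fibers, so the two properties force $\Psi(F)$ to be a shifted skyscraper sheaf. The equivalence follows formally.

Several ingredients are borrowed. The Fourier transform in question is, up to conventions, the one introduced by Orlov in \cite[Section 2]{Or02}; Markman applies it to box products in \cite[Section 6]{Mar25} for a different purpose. Polishchuk \cite{Pol96, Pol12} treats $\Db(A)$ as a representation of a Heisenberg groupoid and studies its Lagrangian-invariant objects. From that point of view $V(E,F)$ is a matrix coefficient, and its first property is an analogue of Schur's orthogonality relations. What is new here, as far as we know, is the use of these two properties in place of the structure theory.

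The complex $V(E,F)$ also yields the converse.

\begin{thmx}[Theorem \ref{t:converse}]\label{t:B}
Let $X$ be as above, let $Y$ be a smooth projective variety over $k$, and let $\nu\in\Br(Y)$. If $\Phi_\FF:\Db(Y,\nu^{-1})\to\Db(X)$ is an equivalence, then $Y$ is a moduli space of simple semi-homogeneous sheaves on $X$, with universal obstruction $\nu$ and with a shift of $\FF$ as universal sheaf.
\end{thmx}

In \cite{Lan24} this is proved when $\operatorname{char}k=0$, when $\nu$ vanishes over $\kb$, or when $Y$ is a torsor under an abelian variety. That proof uses the classification of point objects by de Jong and Olsson \cite{dJO22} and, in positive characteristic, group schemes of autoequivalences. We prove what we need about point objects in Proposition \ref{p:point}. A variant of their classification valid in every characteristic was obtained earlier by Kurama \cite{Kur24}. Theorems \ref{t:A} and \ref{t:B} together give Lane's criterion for twisted derived equivalence (Corollary \ref{c:criterion}). We do not revisit his applications to isometric isomorphisms and Lagrangians.

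\subsection*{Outline}
Section \ref{s:orbits} treats one orbit over an algebraically closed field and contains the main argument. Section \ref{s:moduli} deduces Theorems \ref{t:A} and \ref{t:B}. Appendix \ref{s:appendix} checks two routine facts about twisted Fourier--Mukai transforms.

\subsection*{Notation and Conventions}
Varieties are geometrically integral, and operations on complexes are derived. Throughout, $A$ is an abelian variety of dimension $g$ over $k$, $X$ is an $A$-torsor, $\PP$ is the normalized Poincar\'e bundle, and $G=A\times\hat A$. A complex $F$ is \emph{simple} if $\Hom(F,F)=k$ and $\Ext^i(F,F)=0$ for $i<0$.

The stack $\Spl_{X/k}$ of simple sheaves is a $\Gm$-gerbe over an algebraic space $\spl_{X/k}$ locally of finite type, whose tangent space at $E$ is $\Ext^1(E,E)$ (see \cite{AK80, Lie06}). Using $\hat A\simeq\Pic^0_{X/k}$, we let $u=(a,\alpha)\in G$ act on $\spl_{X/k}$ by
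$$uE=t_a^*E\otimes\PP_\alpha^{-1}.$$
The stabilizer $\St(E)$ is a closed subgroup scheme of $G$. As in \cite{Lan24}, the simple sheaf $E$ is \emph{semi-homogeneous} if $\dim\St(E)=g$.

Let $\xi\in\CHn(X_\kb)_{\mathbb{Q}}$ be invariant under $\operatorname{Aut}(\kb/k)$, so that its pullback to any geometric fiber is well defined. We write $\Sshx\subseteq\Spl_{X/k}$ for the substack of families whose geometric fibers are semi-homogeneous with Chern character $\xi$, and $\sshx$ for its image in $\spl_{X/k}$. We will see that these are open. The \emph{universal obstruction} is the class of the gerbe $\Sshx\to\sshx$.

For $Y$ smooth and projective and $\nu\in\Br(Y)=H^2(Y,\Gm)$, we write $\Db(Y,\nu)$ for the bounded derived category of coherent $\nu$-twisted sheaves. We use base change and the projection formula for these categories freely (see \cite{C00}). If $k=\kb$, the gerbe is trivial \'etale locally around each $y\in Y(k)$. Twisted sheaves supported at $y$ are therefore just modules of finite length over $\OO_{Y,y}$. The one of length $1$ is denoted $k(y)$, and $\Ext^i(k(y),k(y))=\bigwedge^iT_yY$.

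\section{Orbits of Simple Semi-Homogeneous Sheaves}\label{s:orbits}

In this section $k$ is algebraically closed and $X=A$. We say that an abelian subvariety $B\subseteq G$ \emph{fixes} $F\in\Db(A)$ if $uF\simeq F$ for each $u\in B(k)$. No compatibility among these isomorphisms is required.

Let $E$ be a simple semi-homogeneous sheaf and put $S=\St(E)$. The quotient $M=G/S$ is an abelian variety of dimension $g$, and the orbit map of $E$ factors as
$$G\xrightarrow{\ q\ }M\xrightarrow{\ \iota\ }\spl_{A/k}$$
with $q$ faithfully flat and $\iota$ a monomorphism. Pulling back $\Spl_{A/k}$ and its universal sheaf along $\iota$ gives a gerbe $\MM\to M$, of class $\mu$, and a twisted sheaf $\EE$ on $M\times A$.

\begin{prop}\label{p:orbit}
With this notation:
\begin{enumerate}
\item $\Phi=\Phi_\EE:\Db(M,\mu^{-1})\to\Db(A)$ is an equivalence.
\item $\iota$ is an open immersion.
\item Every simple complex fixed by $S^0_{\mathrm{red}}$ is a shift of $uE$ for some $u\in G(k)$.
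\end{enumerate}
\end{prop}

The proof takes three lemmas. In the first two, $E$ and $F$ may be any objects of $\Db(A)$. We use coordinates $(a,\alpha,x)$ on $G\times A$ and indicate pullbacks by their arguments; for instance, $E(x+a)$ is the pullback of $E$ along $(a,\alpha,x)\mapsto x+a$. The objects $uE$ are the fibers of the family $\UU_E=E(x+a)\otimes\PP(x,\alpha)^{-1}$. Define
\begin{equation}\label{e:V}
V(E,F)=p_{G*}(\UU_E^\vee\otimes p_A^*F)=p_{G*}\bigl(E^\vee(x+a)\otimes F(x)\otimes\PP(x,\alpha)\bigr).
\end{equation}
This is an object of $\Db(G)$ whose derived fiber at $u$ is $R\Hom(uE,F)$.

\begin{lem}\label{l:fourier}
There is a Fourier--Mukai equivalence $\Theta:\Db(A\times A)\to\Db(G)$ such that $V(E,F)\simeq\Theta(E^\vee\boxtimes F)$ for all $E$ and $F$. In particular, if $E$ and $F$ are nonzero (resp.\ simple), then so is $V(E,F)$.
\end{lem}

\begin{proof}
By \eqref{e:V}, we may take $\Theta$ to be pullback along the automorphism $(a,x)\mapsto(x+a,x)$, followed by the transform with kernel $\PP$ in the second variable. The latter is an equivalence $\Db(A\times A)\to\Db(A\times\hat A)$ by Mukai's Fourier inversion theorem (\cite[Theorem 2.2]{Mu81}, or \cite[Theorem 1.1]{Mu87} for the version with parameters). The K\"unneth formula now gives
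$$\Ext^*(V(E,F),V(E,F))\simeq\Ext^*(E,E)\otimes\Ext^*(F,F)$$
as graded vector spaces, which proves the last assertion.
\end{proof}

The next lemma is an instance of a familiar determinant argument (compare \cite{Mu78, dJO22}).

\begin{lem}\label{l:support}
If an abelian subvariety $B\subseteq G$ fixes both $E$ and $F$, then
$$\dim\Supp V(E,F)\leq 2g-\dim B.$$
\end{lem}

\begin{proof}
For $v=(b,\beta)\in G(k)$, let $\Lambda_v$ be the line bundle $\PP(a,\beta)\otimes\PP(b,\alpha)^{-1}$ on $G$. The rule $v\mapsto\Lambda_v$ is an isomorphism $G\simeq\hat G$. Since $\PP$ is bimultiplicative,
\begin{align*}
\UU_{vE}^\vee\otimes p_A^*(vF)
&\simeq E^\vee(x+a+b)\otimes F(x+b)\otimes\PP(x,\alpha)\otimes\PP(a,\beta)\\
&\simeq E^\vee(x+a+b)\otimes F(x+b)\otimes\PP(x+b,\alpha)\otimes p_G^*\Lambda_v.
\end{align*}
Translating the variable $x$ does not change $p_{G*}$, so $V(vE,vF)\simeq V(E,F)\otimes\Lambda_v$. Hence each cohomology sheaf $\HH$ of $V(E,F)$ satisfies $\HH\otimes\Lambda_v\simeq\HH$ for all $v\in B(k)$.

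Let $\pi:G\to\hat B$ be the surjection dual to $B\subseteq G\simeq\hat G$. Its fibers have dimension $2g-\dim B$, so it is enough to show that $\pi(\Supp\HH)$ is finite. Equivalently, we show that $\pi c$ is constant for every map $c:C\to G$ from a smooth projective connected curve with image in $\Supp\HH$. The underived pullback of $\HH$ to $C$, modulo torsion, is a vector bundle $W$ of some rank $r>0$, and $W\otimes c^*\Lambda_v\simeq W$ for $v\in B(k)$. Taking determinants shows that $c^*\Lambda_{rv}$ is trivial. As $B(k)$ is divisible, the homomorphism
$$(\pi c)^*:B=\Pic^0(\hat B)\to\Pic^0(C),\qquad v\mapsto c^*\Lambda_v,$$
is zero. Its dual is the map $\operatorname{Alb}(C)\to\hat B$ induced by $\pi c$, so $\pi c$ is constant.
\end{proof}

We return to the setting of Proposition \ref{p:orbit}. By Serre duality (Lemma \ref{l:adjoint}), the functor
$$\Psi:\Db(A)\to\Db(M,\mu^{-1}),\qquad \Psi(F)=p_{M*}(\EE^\vee\otimes p_A^*F)[g],$$
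is both left and right adjoint to $\Phi$. The family $\UU_E$ lifts $q$ to a map $G\to\MM$, under which $\EE$ pulls back to $\UU_E$. This lift trivializes the gerbe over $G$. We may therefore regard $q^*$ as an exact faithful functor from twisted sheaves on $M$ to ordinary sheaves on $G$. Flat base change gives
\begin{equation}\label{e:pullback}
q^*\Psi(F)\simeq V(E,F)[g].
\end{equation}

\begin{lem}\label{l:key}
If $F\in\Db(A)$ is simple and fixed by $S^0_{\mathrm{red}}$, then $\Psi(F)\simeq k(m)[n]$ for some $m\in M(k)$ and $n\in\mathbb{Z}$.
\end{lem}

\begin{proof}
Put $N=\Psi(F)$. By \eqref{e:pullback} and Lemma \ref{l:fourier}, $q^*N$ is simple. It is thus nonzero and indecomposable, so its support $q^{-1}(\Supp N)$ is nonempty and connected. By Lemma \ref{l:support}, this support has dimension at most $g$. The fibers of $q$ have dimension $g$, so $\Supp N$ is a single point $m$.

We finish with an argument of Bondal and Orlov (see \cite[Lemma 4.5]{Huy06}). Let $r\leq s$ be the lowest and highest degrees in which $N$ has cohomology. The cohomology sheaves have finite length, so we can choose maps $\HH^s(N)\twoheadrightarrow k(m)\hookrightarrow\HH^r(N)$. The composite
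$$\theta:N\to\HH^s(N)[-s]\to k(m)[-s]\to\HH^r(N)[-s]\to N[r-s]$$
is nonzero on $\HH^s$, and hence so is $q^*\theta$. Since $q^*N$ is simple, $r=s$ and $q^*\theta$ is invertible. By faithful flatness $\theta$ is invertible. The surjection $\HH^s(N)\to k(m)$ is therefore injective, and $N\simeq k(m)[-s]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:orbit}]
Let $m=q(u)$ be a closed point. The sheaf $\Phi(k(m))=uE$ is simple, and it is fixed by $S^0_{\mathrm{red}}$ because $G$ is commutative. Lemma \ref{l:key} gives $\Psi\Phi(k(m))\simeq k(m')[n]$. By adjunction,
$$\Ext^{i+n}(k(m),k(m'))\simeq\Ext^i(uE,uE).$$
The right side is first nonzero for $i=0$, so $m'=m$ and $n=0$. The unit $k(m)\to\Psi\Phi(k(m))\simeq k(m)$ is nonzero, since it corresponds to the identity of $uE$. It is therefore an isomorphism.

It follows that for all $P$, $m$, and $i$, the map
$$\Hom(P,k(m)[i])\xrightarrow{\ \Phi\ }\Hom(\Phi P,\Phi k(m)[i])\simeq\Hom(\Psi\Phi P,k(m)[i])$$
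is bijective. This map is composition with the counit $\Psi\Phi P\to P$. The cone of the counit thus has no nonzero map to any $k(m)[i]$, so it vanishes. Hence $\Phi$ is fully faithful. Consequently, for any $F$, the cone of $\Phi\Psi F\to F$ is killed by $\Psi$. By \eqref{e:pullback} and Lemma \ref{l:fourier}, $\Psi$ kills no nonzero object, so $\Phi\Psi F\simeq F$. This proves (1), and (3) now follows from Lemma \ref{l:key}.

By (1), the tangent space $\Ext^1(uE,uE)$ of $\spl_{A/k}$ at $\iota(m)$ has dimension $g$. The completed local ring $R$ at that point is thus a quotient of $k[[t_1,\dots,t_g]]$. Since $\iota$ is a monomorphism, $R\to\widehat{\OO}_{M,m}\simeq k[[t_1,\dots,t_g]]$ is surjective, and so it is bijective. Thus $\iota$ is an \'etale monomorphism, which proves (2).
\end{proof}

\begin{cor}\label{c:stabilizer}
$S$ is an abelian subvariety of $G$, and $V(E,E)[g]$ is the pushforward of a line bundle on $S$.
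\end{cor}

\begin{proof}
By \eqref{e:pullback}, $V(E,E)[g]\simeq q^*k(0)$, which is a line bundle on the scheme $q^{-1}(0)=S$. It is simple, so $H^0(S,\OO_S)=k$. The finite quotient $S/S^0_{\mathrm{red}}$ is therefore trivial.
\end{proof}

\begin{cor}\label{c:numerical}
A simple semi-homogeneous sheaf $F$ has the same numerical Chern character as $E$ if and only if $F\simeq uE$ for some $u\in G(k)$.
\end{cor}

\begin{proof}
The numerical Chern character is constant in the connected family $\UU_E$. Conversely, suppose that $\ch(E)$ and $\ch(F)$ are numerically equivalent. Then so are $\ch(E^\vee\boxtimes E)$ and $\ch(F^\vee\boxtimes F)$. By Grothendieck--Riemann--Roch, $\Theta$ acts on Chern characters through an algebraic correspondence, so the same holds for $\ch V(E,E)$ and $\ch V(F,F)$. Taking the components of codimension $g$ and using Corollary \ref{c:stabilizer}, we find that the abelian subvarieties $S$ and $S'=\St(F)$ are numerically equivalent in $G$.

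If $S'\neq S$, then $q(S')$ has positive dimension. The pullback of a general hyperplane section $H$ of $M$ then cuts out a nonzero effective divisor on $S'$. For $h$ ample on $G$ we get
$$(q^*H\cdot h^{g-1}\cdot S')>0=(q^*H\cdot h^{g-1}\cdot S),$$
a contradiction. So $S$ fixes $F$, and Proposition \ref{p:orbit}(3) applies. The shift is zero because $E$ and $F$ are sheaves.
\end{proof}

\section{Moduli Spaces and Fourier--Mukai Partners}\label{s:moduli}

We now let $k$ be arbitrary. To prove Theorem \ref{t:A}, it remains only to descend the results of Section \ref{s:orbits}.

\begin{thm}\label{t:moduli}
Suppose that $M=\sshx$ is nonempty. Then $M$ is open in $\spl_{X/k}$ and is a torsor under a $g$-dimensional abelian variety. If $\mu$ is the universal obstruction and $\EE$ the universal twisted sheaf, then $\Phi_\EE:\Db(M,\mu^{-1})\to\Db(X)$ is an equivalence.
\end{thm}

\begin{proof}
Choose a point $E$ of $M$ over an algebraically closed field $K$, and trivialize $X_K$. By Proposition \ref{p:orbit}(2), the orbit $G_K/\St(E)$ is open in $(\spl_{X/k})_K$. By Corollary \ref{c:numerical}, applied over every algebraically closed extension of $K$, its geometric points are exactly those of $M_K$. The projection $(\spl_{X/k})_K\to\spl_{X/k}$ is open and surjective, so $M$ is a $G$-stable open subspace with $M_K=G_K/\St(E)$.

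As $G$ is commutative, the kernel of its action on $M$ becomes $\St(E)$ over $K$. By descent, this kernel is an abelian subvariety $\St(\xi)\subseteq G$, and $M$ is a torsor under $G/\St(\xi)$. In particular, $M$ is a smooth projective variety with trivial canonical bundle, and we may take $K=\kb$.

By Proposition \ref{p:orbit}(1), $\Phi_\EE$ becomes an equivalence over $\kb$. So it is fully faithful by Lemma \ref{l:basechange}. Its right adjoint $\Psi$ from Lemma \ref{l:adjoint} commutes with extension of scalars, and hence kills no nonzero object. As before, $\Phi_\EE$ is then essentially surjective.
\end{proof}

We turn to the converse, for which full faithfulness is enough.

\begin{thm}\label{t:converse}
Let $Y$ be a smooth projective variety, let $\YY\to Y$ be a $\Gm$-gerbe of class $\nu$, and let $\Phi_\FF:\Db(Y,\nu^{-1})\to\Db(X)$ be a fully faithful Fourier--Mukai transform. Then for some $\xi$ there is an isomorphism of gerbes $\YY\simeq\Sshx$, covering an isomorphism $f:Y\to\sshx$, which identifies a shift of $\FF$ with the universal sheaf. In particular, $\nu=f^*\mu$ and $Y$ is a torsor under an abelian variety.
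\end{thm}

The proof requires a way to recognize semi-homogeneous sheaves. The following statement is due to Mukai \cite{Mu78} for vector bundles, and to de Jong and Olsson \cite{dJO22} in characteristic $0$; see also \cite{Kur24}.

\begin{prop}\label{p:point}
Let $k$ be algebraically closed, and let $F\in\Db(A)$ be a simple complex with $\dim\Ext^1(F,F)\leq g$. Then $F$ is a shift of a simple semi-homogeneous sheaf.
\end{prop}

\begin{proof}
We first find an abelian subvariety of dimension at least $g$ that fixes $F$. On an affine neighborhood of $0\in G$, represent $V(F,F)$ by a bounded complex of finite free modules whose differentials vanish at $0$. Its $i$th term has rank $\dim\Ext^i(F,F)$, so it begins in degree $0$ with
$$\OO\xrightarrow{\ d\ }\OO^{\oplus e}\to\cdots,\qquad e\leq g.$$
Let $Z$ be an irreducible component through $0$ of the zero locus of $d$. By Krull's height theorem, $\dim Z\geq 2g-e\geq g$. Over $Z$ the section $1\in\OO$ is a cocycle. By base change it defines a morphism $\UU_F|_{Z\times A}\to p_A^*F$ whose fiber at $0$ is a nonzero endomorphism of $F$, hence an isomorphism. The support of its cone has closed image in $Z$, and this image misses $0$. After shrinking $Z$, we therefore have $uF\simeq F$ for all $u\in Z(k)$. An irreducible locally closed subset containing the identity generates a closed connected subgroup \cite[I.2.2]{Bor91}. So $F$ is fixed by an abelian subvariety $B\supseteq Z$.

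Next we find a simple \emph{sheaf} fixed by $B$, using the standard filtrations of \cite[Chapter 1]{HL10}. Choose a polarization of $A$. Each $u\in G(k)$ acts as an exact autoequivalence of $\operatorname{Coh}(A)$ preserving Hilbert polynomials. Take a nonzero cohomology sheaf of $F$, pass to the first nonzero step of its torsion filtration, and then to the first step of the Harder--Narasimhan filtration of that. These filtrations are unique, so the resulting semistable sheaf is fixed by $B$. Thus $B(k)$ permutes the finitely many isomorphism classes of its Jordan--H\"older factors. A divisible group acts trivially on a finite set, so $B$ fixes each factor. Let $E$ be one of them. It is stable, hence simple.

The abelian variety $B'=\St(E)^0_{\mathrm{red}}$ contains $B$ and lies in $\Supp V(E,E)$. Lemma \ref{l:support} gives $\dim B'\leq 2g-\dim B'$, so $B'=B$ has dimension $g$. Hence $E$ is semi-homogeneous, and $F$ is a shift of some $uE$ by Proposition \ref{p:orbit}(3).
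\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
By Lemma \ref{l:basechange}, $\Phi_\FF$ remains fully faithful over $\kb$. So for $y\in Y(\kb)$ we have $\Ext^i(\FF_y,\FF_y)\simeq\bigwedge^iT_yY_\kb$. In particular $\FF_y$ is simple. By Serre duality on $X_\kb$, the last nonzero group occurs for $i=g$, so $\dim Y=g$. Proposition \ref{p:point} now shows that $\FF_y$ is a simple semi-homogeneous sheaf placed in some degree $n_y$.

By Nakayama's lemma, the local criterion for flatness, and properness of $X$, the complex $\FF_\kb$ is a flat family of sheaves in degree $n_y$ over a neighborhood of $y$ (cf.\ \cite[Lemma 3.31]{Huy06}). Since $Y_\kb$ is connected, $n_y$ is constant. After a shift, $\FF$ is therefore a $\YY$-flat family of simple sheaves. The numerical class $\xi=\ch(\FF_y)$ is independent of $y$, and it is invariant under $\operatorname{Aut}(\kb/k)$ because $\FF$ is defined over $k$.

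The classifying map $\YY\to\Spl_{X/k}$ sends every closed point into the open substack $\Sshx$, so it factors through that substack. It is the identity on $\Gm$, because $\FF$ has weight one. It thus covers a map $f:Y\to M=\sshx$ and identifies $\YY$ and $\FF$ with the pullbacks of $\Sshx$ and $\EE$.

We may check that $f$ is an isomorphism over $\kb$. The projection formula gives $\Phi_\FF\simeq\Phi_\EE\circ f_*$, so $f_*$ is fully faithful by Theorem \ref{t:moduli}. Hence the counit $f^*k(f(y))=f^*f_*k(y)\to k(y)$ is an isomorphism. Taking $\HH^0$ shows that the scheme-theoretic fiber of $f$ through $y$ is the reduced point $y$. Being proper, $f$ is a closed immersion. It is an isomorphism because $M$ is integral and $\dim Y=g=\dim M$.
\end{proof}

\begin{rem}
Our convention that $Y$ is geometrically connected costs nothing. Without it, apply the theorem over $\kb$ to one component of $Y_\kb$. The image of its derived category is all of $\Db(X_\kb)$, so full faithfulness leaves no room for a second component.
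\end{rem}

\begin{cor}\label{c:criterion}
Let $Y$ be a smooth projective variety and let $\nu\in\Br(Y)$. A $k$-linear exact equivalence $\Db(Y,\nu^{-1})\simeq\Db(X)$ exists if and only if $(Y,\nu)\simeq(\sshx,\mu)$ for some $\xi$. The untwisted Fourier--Mukai partners of $X$ are thus exactly its fine moduli spaces of simple semi-homogeneous sheaves.
\end{cor}

\begin{proof}
Every $k$-linear exact equivalence between twisted derived categories of smooth projective varieties is a Fourier--Mukai transform \cite[Theorem 1.1]{CS07}. Now apply Theorems \ref{t:moduli} and \ref{t:converse}.
\end{proof}

\appendix
\section{Twisted Fourier--Mukai Transforms}\label{s:appendix}

Both lemmas here are standard, and we include proofs for completeness. Let $Y$ and $X$ be smooth projective varieties over $k$, let $\nu\in\Br(Y)$, and let $\EE\in\Db(Y\times X,p_Y^*\nu)$. Write
$$\Phi=\Phi_\EE=p_{X*}(\EE\otimes p_Y^*(-)):\Db(Y,\nu^{-1})\to\Db(X).$$

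\begin{lem}\label{l:adjoint}
If $Y$ and $X$ have dimension $g$ and trivial canonical bundles, then $\Psi=p_{Y*}(\EE^\vee\otimes p_X^*(-))[g]$ is left and right adjoint to $\Phi$.
\end{lem}

\begin{proof}
For $P\in\Db(Y,\nu^{-1})$ and $F\in\Db(X)$, the complex $C=p_Y^*P\otimes\EE\otimes p_X^*F^\vee$ is perfect and untwisted. The projection formula gives
$$\Hom(F,\Phi P[i])=H^i(C),\qquad \Hom(P,\Psi F[i])=H^{g+i}(C^\vee),$$
where $H^i$ denotes hypercohomology on $Y\times X$. Ordinary Serre duality on $X$, on $Y\times X$, and on $Y$ (for the untwisted complex $P^\vee\otimes\Psi F$) yields natural isomorphisms
\begin{align*}
\Hom(\Phi P,F)&\simeq H^g(C)^*\simeq H^g(C^\vee)=\Hom(P,\Psi F),\\
\Hom(\Psi F,P)&\simeq H^{2g}(C^\vee)^*\simeq H^0(C)=\Hom(F,\Phi P).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{l:basechange}
$\Phi$ is fully faithful if and only if $\Phi_\kb=\Phi_{\EE_\kb}$ is.
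\end{lem}

\begin{proof}
By flat base change, the map induced by $\Phi_\kb$ on $\Hom(P_\kb,Q_\kb)$ is obtained from the map induced by $\Phi$ on $\Hom(P,Q)$ by tensoring with $\kb$. This proves the ``if'' direction, which is the only one needed for Theorem \ref{t:A}.

For the other direction, it is enough to show that the objects $P_\kb$ generate $\Db(Y_\kb,\nu^{-1})$ under shifts, cones, and direct summands. A coherent twisted sheaf $N$ on $Y_\kb$ comes from a sheaf $N'$ on $Y_{k'}$ for some finite extension $k'/k$. If $\rho:Y_{k'}\to Y$ is the projection, then $\rho^*\rho_*N'\to N'$ is surjective. So $N$ is a quotient of a sheaf defined over $k$. Repeating this gives an exact sequence
$$0\to N_n\to P^{-n}\to\cdots\to P^0\to N\to0$$
with each sheaf $P^i$ defined over $k$. For $n\geq2\dim Y$, the local-to-global spectral sequence shows that $\Ext^{n+1}(N,N_n)=0$. The triangle $N_n[n]\to P^\bullet\to N$ then splits, and $N$ is a direct summand of $P^\bullet$.
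\end{proof}

\end{document}
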